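\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf Semi-classical Laguerre polynomials and the positivity region\\ of a discrete integrable hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
\noindent
The recurrence coefficients of the weight $x^\alpha e^{-v(x)}$, with $v$ a polynomial of degree $d$, solve a nonlinear difference system. For $d=2$ it is the third order system of Spicer and Nijhoff. For every $d$ we find the exact asymptotic size and shape of the set of initial values whose solution stays positive for $N$ steps. After an explicit rescaling, this set converges to a convex body bounded by zeros of a $(d-1)$-soliton tau function. For the third order system we obtain both ends of the admissible interval, including the constants.

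\section{Introduction}

Nonlinear difference equations for recurrence coefficients go back to Shohat \cite{Sh} and Freud \cite{Fr}. Fokas, Its and Kitaev \cite{FIK} recognised the simplest one as the first discrete Painlev\'e equation, d-P$_{\rm I}$. Laguerre's method produces such equations, together with a linear problem, for any semi-classical weight \cite{Ma}.

We consider the monic orthogonal polynomials $P_n$ of the weight
\begin{equation}\label{w}
w(x)=x^\alpha e^{-v(x)}\quad(x>0),\qquad v(x)=\sum_{l=1}^d v_lx^l,
\end{equation}
where $\alpha>-1$, $d\ge2$, the $v_l$ are real and $v_d>0$. The recurrence relation and the Pearson equation are
\begin{equation}\label{rec}
xP_n=P_{n+1}+S_nP_n+R_nP_{n-1},\qquad (xw)'=(\alpha+1-g)w,
\end{equation}
with $R_0=0$ and $g(x)=xv'(x)$. For the weight $(x-t)^\alpha e^{-ax-bx^2/2}$, a translate of the case $d=2$, Spicer and Nijhoff \cite{SN} derived the third order system
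\begin{equation}\label{SN}
\begin{gathered}
b(R_{n+1}+R_n)+S_n(bS_n+a-bt)=2n+1+at+\alpha,\\
R_{n+1}[b(S_{n+1}+S_n)+a-bt]-R_n[b(S_n+S_{n-1})+a-bt]=S_n-t
\end{gathered}
\end{equation}
and its Lax pair. These coefficients were later related to a second order discrete Painlev\'e equation \cite{BV} and to Painlev\'e IV \cite{FVZ,CJ1}. For general $d$ the substitution
\begin{equation}\label{fac}
S_n=\beta_{2n}+\beta_{2n+1},\qquad R_n=\beta_{2n-1}\beta_{2n},\qquad \beta_0=0,
\end{equation}
leads to the member of order $2d-2$ of the d-P$_{\rm I}$ hierarchy \cite{CrJ,CJL}.

The equations alone do not determine the recurrence coefficients, since $d-1$ initial values remain free. The missing condition is that all $\beta_k$, $k\ge1$, be positive. For d-P$_{\rm I}$, uniqueness of the positive solution is due to Lew and Quarles \cite{LQ} and Nevai \cite{Ne}, with extensions in \cite{ANSV,CJ2}. The instability of this solution and the dynamics near it are discussed in \cite{VA,ELT}.

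The quantitative problem is to describe the region $K_N$ of initial values for which $\beta_1,\dots,\beta_N>0$. For $\alpha=-\frac12$ this is also the allowed region in the positivity bootstrap for the weight $e^{-v(y^2)}$ on the real line. Berenstein and Rodriguez \cite{BR} observed numerically that it shrinks exponentially and gave a heuristic explanation. Berenstein and Garc\'ia Mart\'inez \cite{BG} obtained convergence when $v_{d-1}>0$, with an error estimate of type $e^{-C\sqrt N}$ for $d=2$. We know of no earlier proof of the exact size of $K_N$, even for $d=2$.

We solve this problem to leading order for every weight (\ref{w}). We give affine coordinates $c_1,\dots,c_{d-1}$ on the space of initial moments, and scales
\[
\Lambda_j(N)\sim C_jN^{-1/2}\zeta_j^N e^{\chi_j(N^{1/d})},
\]
such that in the variables $\Lambda_j(N)c_j$ the region $K_N$ converges to a bounded convex set depending only on $d$ (Theorem \ref{shape}). The $\zeta_j$ are algebraic numbers outside the unit circle, the $C_j$ are explicit, and the $\chi_j$ are computable polynomials of degree less than $d$. It follows that every member of the hierarchy has a unique positive solution. We also find the step at which a perturbed solution loses positivity, up to a bounded error, and its profile near that step.

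Three ingredients are taken from earlier work. The representation of semi-classical functionals by complex contour integrals is classical \cite{MR}. The asymptotics of the orthogonal polynomials are those of Vanlessen \cite{Va}. The idea that other contours contribute through saddle points outside the support comes from the formal instanton calculus of matrix models \cite{Da,Mar}; see \cite{JL} for exponential asymptotics of d-P$_{\rm I}$ and \cite{BL} for a rigorous treatment of a real saddle. Our main step is to show that each saddle dominates a straight ray, and that the whole Gram matrix of that ray has a limit in trace norm.

Section 2 sets up the hierarchy and turns positivity into a linear matrix inequality. Section 3 contains the saddle point analysis, from which section 4 derives the limit shape. In section 5 we specialise to (\ref{SN}) and to $d=3$.

\section{The Semi-classical Laguerre Hierarchy}

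The material of this section is essentially standard. We derive it in the truncated form that we need.

\subsection{The difference system and its Lax pair}

For arbitrary sequences $S_n,R_n$ let $J$ be the tridiagonal matrix, indexed from $0$, with $J_{n,n+1}=1$, $J_{nn}=S_n$ and $J_{n,n-1}=R_n$. Define $P_n$ by (\ref{rec}) and put $\cL(f)=f(J)_{00}$. Then $\cL(fP_nP_k)=h_kf(J)_{nk}$, where $h_k=R_1\cdots R_k$.

Let $\cD f=xf'+(\alpha+1-g)f$. We call $\cL$ a \emph{Pearson functional} if $\cL(\cD f)=0$ for all polynomials $f$. For the moments $m_k=\cL(x^k)$ this means
\begin{equation}\label{mom}
\sum_{l=1}^d lv_lm_{k+l}=(k+\alpha+1)m_k,\qquad k\ge0.
\end{equation}
Since $xP_n'=nP_n+(S_0+\dots+S_{n-1})P_{n-1}+\cdots$, we have
\begin{align*}
\cL\big(\cD(P_n^2)\big)&=h_n\big(2n+\alpha+1-g(J)_{nn}\big),\\
\cL\big(\cD(P_{n+1}P_n)\big)&=h_n\big(S_0+\dots+S_n-g(J)_{n+1,n}\big).
\end{align*}
This gives the system
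\begin{equation}\label{LF}
g(J)_{nn}=2n+\alpha+1,\qquad g(J)_{n+1,n}=S_0+\dots+S_n,\qquad n\ge0.
\end{equation}
The products $P_0^2,P_1P_0,P_1^2,\dots$ have degrees $0,1,2,\dots$. Hence the first $M$ equations of (\ref{LF}) are equivalent to the first $M$ equations of (\ref{mom}), provided the $h_n$ involved are nonzero. For $v=(a+bt)x+bx^2/2$, differencing the second equation and replacing $S_n$ by $S_n-t$ gives (\ref{SN}).

With $V=(g(x)-g(J))/(x-J)$, which is polynomial in $x$ and $J$, the Lax pair of \cite{SN} extends to
\[
L_n=\begin{pmatrix}x-S_n&-R_n\\1&0\end{pmatrix},\qquad
M_n=\frac1x\begin{pmatrix}n-V_{n,n-1}&R_nV_{nn}\\-V_{n-1,n-1}&g-\alpha-n+V_{n,n-1}\end{pmatrix}.
\]
Indeed, $(x-J)V=V(x-J)=g(x)-g(J)$ and $R_nV_{n-1,n}=V_{n,n-1}$. These identities reduce $\partial_xL_n=M_{n+1}L_n-L_nM_n$ to the first equation of (\ref{LF}) and the differenced second one.

We now pass to the variables (\ref{fac}). Put $x=y^2$ and extend every functional by zero to the odd powers of $y$. Let $B$ be the tridiagonal matrix with $B_{k,k+1}=1$, $B_{kk}=0$ and $B_{k,k-1}=\beta_k$, and let $Q_k(y)$ be the corresponding monic polynomials. The even-indexed block of $B^2$ is $J$, so $\cL(F)=F(B)_{00}$ for polynomials $F(y)$.

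Take $F=Q_kQ_{k-1}$. Then $f=F/y$ is a polynomial in $x$ of degree $k-1$, and
\[
\cD f=\tfrac12\partial_yF+(\alpha+\tfrac12)F/y-yv'(y^2)F.
\]
By orthogonality $\cL(\partial_yF)=k\beta_1\cdots\beta_{k-1}$, while $\cL(F/y)$ equals $\beta_1\cdots\beta_{k-1}$ for odd $k$ and $0$ for even $k$. So, if $\beta_1\cdots\beta_{M-1}\ne0$, the first $M$ equations of (\ref{mom}) are equivalent to the first $M$ equations of
\begin{equation}\label{dP}
\big[Bv'(B^2)\big]_{k,k-1}=\frac k2+\Big(\alpha+\frac12\Big)\frac{1-(-1)^k}2,\qquad k\ge1.
\end{equation}
This is the d-P$_{\rm I}$ hierarchy. The last unknown in the $k$th equation is $\beta_{k+d-1}$, and it occurs only in the term $dv_d\,\beta_k\cdots\beta_{k+d-1}$. The initial values are therefore $\beta_1,\dots,\beta_{d-1}$.

\subsection{The positivity region}

The moment $m_k=(B^{2k})_{00}$ is $\beta_1\cdots\beta_k$ plus a polynomial in $\beta_1,\dots,\beta_{k-1}$. We may thus use $\mathbf m=(m_1,\dots,m_{d-1})$ as coordinates for positive initial values. For $N\ge d-1$, let $K_N$ be the set of $\mathbf m$ for which the solution of (\ref{dP}) has $\beta_1,\dots,\beta_N>0$.

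Let $\cL$ be the Pearson functional with initial moments $1,\mathbf m$. If $\mathbf m\in K_N$, the first $N-d+1$ equations show that $(B^{2k})_{00}=\cL(x^k)$ for $k\le N$. Then $Q_0,\dots,Q_N$ are orthogonal for $\cL$ and have positive norms. Conversely, suppose that $\cL$ is positive definite on polynomials in $y$ of degree at most $N$. The Gram--Schmidt process gives positive $\beta_1,\dots,\beta_N$ with these moments, and they satisfy the first $N-d+1$ equations of (\ref{dP}). The same reasoning applies to (\ref{LF}), and we obtain the following.

\begin{lemma}\label{pos}
We have $\mathbf m\in K_N$ if and only if $\cL(F^2)>0$ for all real $F(y)\ne0$ of degree at most $N$. In particular $K_N$ is convex. Likewise, for $2n\ge d-1$, the initial moments $\mathbf m$ give a solution of (\ref{LF}) with $R_1,\dots,R_n>0$ if and only if $\cL(f^2)>0$ for all real $f(x)\neq0$ of degree at most $n$.
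\end{lemma}

By (\ref{mom}) the Pearson functionals form a space of dimension $d$. With $\omega=e^{2\pi i/d}$, integration by parts shows that this space contains
\begin{equation}\label{Lj}
\cL_j(f)=\int_0^\infty f(\omega^jr)\,r^\alpha e^{-v(\omega^jr)}\dd r,\qquad 0\le j\le d-1.
\end{equation}
These functionals are a basis. To see this, apply a relation $\sum c_j\cL_j=0$ to $x^k$ times the Taylor polynomials of $\exp(v-v_dx^d)$. These Taylor polynomials are bounded by $\exp(C+C|x|^{d-1})$, so dominated convergence gives $\sum c_j\omega^{jk}=0$ for all $k$. Hence every $c_j$ vanishes.

The moments of $\cL_{d-j}$ are the complex conjugates of those of $\cL_j$. Let
\[
E=\{c\in\mathbb C^{d-1}:c_{d-j}=\bar c_j\}\cong\mathbb R^{d-1},
\]
and for $c\in E$ put
\begin{equation}\label{c}
\cL^c=c_0\cL_0+\sum_{j=1}^{d-1}c_j\cL_j,\qquad
c_0=1-\sum_{j=1}^{d-1}c_j\frac{\cL_j(1)}{\cL_0(1)},\qquad
m_k=\frac{\cL^c(x^k)}{\cL_0(1)}.
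\end{equation}
The map $c\mapsto\mathbf m$ is an affine bijection, and we use it to regard $K_N$ as a subset of $E$. The point $c=0$ corresponds to the weight (\ref{w}), whose coefficients we denote by $\beta_k^*$ and $S_n^*$.

\section{The Saddle Point Method}

\subsection{Asymptotics of the polynomials}

Let $\sigma_k=4^{-k}\binom{2k}k$. For large $n$ let $\rho_n$ be the positive solution of $\sum_l lv_l\sigma_l\rho_n^l=2n$. Square roots are principal unless stated otherwise. The function
\[
\zeta(z)=2z-1+2z\sqrt{1-1/z}
\]
maps $\mathbb C\setminus[0,1]$ conformally onto $|\zeta|>1$, and
\begin{equation}\label{zeta}
z\zeta'/\zeta=(1-1/z)^{-1/2},\qquad |\zeta|+|\zeta|^{-1}=2|z|+2|z-1|.
\end{equation}
We work in $\mathbb C\setminus[0,\infty)$, with $\arg z$ and $\arg\zeta$ in $(0,2\pi)$. Let $H_n$ be the polynomial part at infinity of $\rho_nv'(\rho_nz)/(2n\sqrt{1-1/z})$, and put
\[
\Phi_n(z)=-\int_1^zH_n(s)\sqrt{1-1/s}\dd s,
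\]
where the path leaves $1$ into the upper half-plane. Neither $\rho_n$ nor $\Phi_n$ depends on $\alpha$.

Write $p_n^{(\alpha)}$ for the orthonormal polynomials of (\ref{w}). We use two results of Vanlessen \cite[Theorems 2.1 and 2.4(a)]{Va}, whose $\beta_n$ and $h_n$ are our $\rho_n$ and $2H_n$.
\begin{itemize}
\item[(V1)] $S_n^*/\rho_n\to\frac12$. The leading coefficient of $p_n^{(\alpha)}$ is asymptotic to $(4/\rho_n)^{\alpha/2}$ times a quantity independent of $\alpha$.
\item[(V2)] With $x=\rho_nz$, uniformly on compact subsets of $\{z\ne0:0<\arg z\le\pi\}$,
\[
p_n^{(\alpha)}(x)^2x^{\alpha+1}e^{-v(x)}=\frac{\zeta(z)^{\alpha+1}e^{2n\Phi_n(z)}}{2\pi\sqrt{1-1/z}}\big(1+O(1/n)\big).
\]
\end{itemize}

The orthonormal polynomials of $\cL_0$ in the variable $y$ are $q_{2n}=p_n^{(\alpha)}(x)$ and $q_{2n+1}=yp_n^{(\alpha+1)}(x)$. The number $\beta^*_{2n+1}$ is the squared ratio of their leading coefficients, and $\beta^*_{2n}=S^*_n-\beta^*_{2n+1}$. In the rest of this section $n=\lfloor N/2\rfloor$. Then (V1) and (V2) give
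\begin{equation}\label{qN}
\frac{\beta_N^*}{\rho_n}\to\frac14,\qquad
q_N^2\,x^{\alpha+1}e^{-v(x)}=\frac{\zeta^{N-2n+\alpha+1}e^{2n\Phi_n(z)}}{2\pi\sqrt{1-1/z}}\big(1+O(1/N)\big).
\end{equation}

By the implicit function theorem, $n^{-1/d}\rho_n$ and the coefficients of $H_n$ are analytic functions of $n^{-1/d}$ near $0$. Also $dv_d\rho_n^d/(2n)\to1/\sigma_d$. Hence
\begin{equation}\label{H}
H_n(z)\to H(z)=\frac1{\sigma_d}\sum_{k=0}^{d-1}\sigma_kz^{d-1-k},
\end{equation}
and $\Phi_n$ converges locally uniformly to the function $\Phi$ formed in the same way from $H$. If $v=v_dx^d$, then $\Phi_n=\Phi$.

\subsection{The saddle points and their rays}

From $(2k+2)\sigma_{k+1}=(2k+1)\sigma_k$ we get
\[
\partial_u\Big(\sqrt{1-u}\sum_{k<d}\sigma_ku^k\Big)=-\frac{d\sigma_du^{d-1}}{\sqrt{1-u}}.
\]
Setting $u=1/z$ gives the first identity below. Dividing it by $z$ and integrating from $1$ gives the second:
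\begin{equation}\label{ode}
z^2\Phi''+(1-d)z\Phi'=-\frac d{\sqrt{1-1/z}},\qquad \Phi-\frac zd\,\Phi'=\log\zeta.
\end{equation}
Since $z^{-d}\Phi\to-1/(d\sigma_d)$ at infinity, the second identity can be integrated along a ray. For $U(r,\theta)=\re\Phi(re^{i\theta})$ and $0<\theta<2\pi$ we obtain
\begin{align}
U(r,\theta)&=-\frac{r^d\cos(d\theta)}{d\sigma_d}+d\int_1^\infty s^{-d-1}\log|\zeta(sre^{i\theta})|\dd s,\label{U}\\
r^{1-d}\partial_rU&=-\frac{\cos(d\theta)}{\sigma_d}+d\int_r^\infty s^{-d-1}\re\big[(1-e^{-i\theta}/s)^{-1/2}\big]\dd s.\label{Ur}
\end{align}
In particular $U\to0$ as $r\to0$.

Consider the disjoint intervals
\[
I_j=\{\theta:|\theta-2\pi j/d|<\pi/(2d)\},\qquad 1\le j\le d-1,
\]
on which $\cos(d\theta)>0$. The integrand in (\ref{Ur}) is positive, and it is asymptotic to $s^{-d-1/2}\sin(\theta/2)$ as $s\to0$. So for $\theta\in I_j$ the right side of (\ref{Ur}) has negative derivative in $r$ and decreases from $+\infty$ to a negative limit. Therefore $U(\cdot,\theta)$ increases up to a single point $r(\theta)$, which depends smoothly on $\theta$, and decreases afterwards.

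Put $\widehat U(\theta)=U(r(\theta),\theta)$. At an end of $I_j$ the first term of (\ref{U}) vanishes and the second is unbounded in $r$. Thus $\widehat U\to+\infty$ at both ends, and $\widehat U$ attains its minimum at some $\theta_j\in I_j$. Both partial derivatives of $U$ vanish at $z_j=r(\theta_j)e^{i\theta_j}$, so $H(z_j)=0$. We have found $d-1$ distinct zeros of $H$. They are therefore simple, there are no others, and $z_{d-j}=\bar z_j$.

Write $\zeta_j=\zeta(z_j)$. By (\ref{ode}), $\min_{I_j}\widehat U=\log|\zeta_j|$. By (\ref{zeta}), $|\zeta(re^{i\theta})|$ is strictly increasing in $\theta\in(0,\pi]$. For $2\le j\le d/2$ we have $\theta_j\le\pi$, so (\ref{U}) gives $U(r,\theta_j-2\pi/d)<U(r,\theta_j)$ for every $r>0$. As $\theta_j-2\pi/d\in I_{j-1}$, it follows that $|\zeta_{j-1}|<|\zeta_j|$. Together with (\ref{ode}), this proves the following.

\begin{lemma}\label{sad}
For $1\le j\le d-1$ the polynomial $H$ has exactly one zero $z_j$ with argument in $I_j$. On the ray from $0$ through $z_j$, the function $\re\Phi$ attains its maximum only at $z_j$. With $\kappa_j=(1-1/z_j)^{-1/2}$,
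\[
\Phi(z_j)=\log\zeta_j,\qquad z_j^2\Phi''(z_j)=-d\kappa_j,\qquad \re\kappa_j>0.
\]
Moreover $\zeta_{d-j}=\bar\zeta_j$ and $1<|\zeta_1|<\dots<|\zeta_{\lfloor d/2\rfloor}|$. The $\zeta_j$ are non-real, except for $\zeta_{d/2}<-1$ when $d$ is even.
\end{lemma}

Let $z_{j,n}$ be the zero of $H_n$ that tends to $z_j$. It is analytic in $n^{-1/d}$, and it is real if $j=d/2$. Consequently there is a polynomial $\chi_j$ of degree less than $d$ such that
\begin{equation}\label{chi}
2n\big(\Phi_n(z_{j,n})-\log\zeta_j\big)=\chi_j\big((2n)^{1/d}\big)+o(1).
\end{equation}
Replacing $2n$ by $N$ on the right changes only the $o(1)$ term. If $v=v_dx^d$, then $\chi_j=0$.

\subsection{Gram matrices on the rays}

Put $q_k=0$ for $k<0$ and, for $1\le j\le d-1$, define
\[
\Lambda_j(N)=\cL_j(q_N^2),\qquad G_j(N)=\big(\cL_j(q_{N-k}q_{N-l})\big)_{k,l\ge0}.
\]
We regard $G_j(N)$ as an operator on $\ell^2$. For $u\in\ell^2$ let $\Pi(u)$ be the matrix with entries $u_ku_l$ for even $k+l$ and $0$ for odd $k+l$. It is the sum of two operators of rank at most one. Its trace norm is at most $\|u\|^2$, and it depends continuously on $u$ in that norm.

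By conjugation it is enough to treat $j\le d/2$. Since $\cos(d\theta)>0$ on $I_j$, the ray in (\ref{Lj}) can be rotated to pass through $z_{j,n}$:
\begin{equation}\label{G}
G_j(N)=e^{-2\pi ij(\alpha+1)/d}\int_0^{z_{j,n}\infty}\Pi(u^N)\,q_N^2\,x^\alpha e^{-v(x)}\dd x,\qquad u^N_k=\frac{q_{N-k}(y)}{q_N(y)}.
\end{equation}
Here $x=\rho_nz$ and $y=\sqrt{\rho_n}\,s$, where $s^2=z$ and $\operatorname{Im}s>0$. We evaluate (\ref{G}) in three steps.

\emph{The vector $u^N$.} Let $X_N$ be the symmetric Jacobi matrix indexed by $k\ge1$, with zero diagonal, whose $(k,k+1)$ entry is $(\beta^*_{N-k}/\rho_n)^{1/2}$ for $k<N$ and $0$ for $k\ge N$. The recurrence relation of the $q_k$ says that
\[
(s-X_N)(u^N_k)_{k\ge1}=(\beta_N^*/\rho_n)^{1/2}(1,0,0,\dots)^T.
\]
By (\ref{qN}) the $X_N$ are uniformly bounded and converge strongly to the Jacobi matrix with off-diagonal entries $\frac12$. Their resolvents at $s$ have norm at most $1/\operatorname{Im}s$. By the resolvent identity, the resolvents converge strongly, locally uniformly in $s$. Solving the limiting equation gives
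\begin{equation}\label{u}
u^N\to(\eta^{-k})_{k\ge0}\ \text{ in }\ell^2,\qquad \eta+\eta^{-1}=2s,\quad |\eta|>1,
\end{equation}
locally uniformly for $z\notin[0,\infty)$. Note that $\eta^2=\zeta(z)$.

\emph{The ends of the ray.} The trace norm of $\Pi(u^N)q_N^2$ is at most $W_N(z)=\sum_{k\le N}|q_k(y)|^2$. The zeros of each $q_k$ are real and symmetric about $0$. Hence
\[
W_N(z)\le W_N(-\delta)\quad(|z|\le\delta),\qquad W_N(z)\le|z|^NW_N(-1)\quad(|z|\ge1).
\]
At a fixed negative $z$ we have $W_N=O(|q_N|^2)$ by (\ref{u}), and $q_N^2$ is given by (\ref{qN}).

For $|z|\le\delta$ we have $|v(\rho_nz)|\le N(C\delta^d+o(1))$. This part of the ray therefore contributes at most $\exp[N(U(\delta,\pi)+2C\delta^d+o(1))]$, which is $O(|\zeta_j|^{N/2})$ for small fixed $\delta$. For $|z|\ge1$ on the ray and large $N$, we have $W_N(z)\le(C|z|)^N$ and $\re v(\rho_nz)\ge C^{-1}N|z|^d$. So the part $|z|\ge1/\delta$ contributes $o(1)$ if $\delta$ is small enough.

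\emph{The saddle.} On the remaining segment put $z=z_{j,n}e^\tau$, with $\tau$ in a bounded real interval. We have $\Phi_n'(z_{j,n})=0$, and $\Phi_n\to\Phi$ together with its derivatives. Lemma \ref{sad} then gives a constant $\gamma>0$ such that
\[
\re\big[\Phi_n(z_{j,n}e^\tau)-\Phi_n(z_{j,n})\big]\le-\gamma\tau^2
\]
on the whole interval for large $n$. Insert (\ref{qN}) and (\ref{u}) in (\ref{G}) and rescale $\tau$ by $N^{-1/2}$. By dominated convergence, the integral over the segment equals
\[
\frac{\kappa_j}{2\pi}\,\zeta_j^{N-2n+\alpha+1}e^{2n\Phi_n(z_{j,n})}\Big(\frac{2\pi}{Nd\kappa_j}\Big)^{1/2}\big(\Gamma_j+o(1)\big)
\]
in trace norm. Here $\Gamma_j$ has entries $\zeta_j^{-(k+l)/2}$ for even $k+l$ and $0$ for odd $k+l$. The scalar factor has modulus $|\zeta_j|^{N+o(N)}$, so the two ends are negligible. Taking the $(0,0)$ entry and using (\ref{chi}), we arrive at the key estimate.

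\begin{prop}\label{gram}
As $N\to\infty$, we have $G_j(N)/\Lambda_j(N)\to\Gamma_j$ in trace norm for $1\le j\le d-1$. Moreover $\Lambda_{d-j}=\overline{\Lambda_j}$, and for $j\le d/2$
\begin{equation}\label{Lam}
\Lambda_j(N)\sim e^{-2\pi ij(\alpha+1)/d}\Big(\frac{\kappa_j}{2\pi dN}\Big)^{1/2}\zeta_j^{N+\alpha+1}e^{\chi_j(N^{1/d})}.
\end{equation}
In particular $\Lambda_j(N+1)/\Lambda_j(N)\to\zeta_j$ for every $j$.
\end{prop}

\section{The limit shape and the loss of positivity}

\subsection{The limit shape}

From now on sums over $j$ run from $1$ to $d-1$. For $\xi\in E$ the operator $\sum\xi_j\Gamma_j$ is real, symmetric and of finite rank. Define
\[
\cK=\Big\{\xi\in E: I+\sum\xi_j\Gamma_j\text{ is positive definite}\Big\}.
\]
This set is open and convex, and it contains $0$. With $e_j=(\zeta_j^{-p})_{p\ge0}$, the even-indexed block of $\Gamma_j$ is $e_je_j^T$ and the odd-indexed block is $\zeta_j^{-1}e_je_j^T$. The two blocks of $I+\sum\xi_j\Gamma_j$ thus have determinants $T_0$ and $T_{-1}$, where
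\begin{equation}\label{T}
T_k(\xi)=\det\Big(\delta_{ij}+\frac{\xi_i\zeta_i^k}{1-(\zeta_i\zeta_j)^{-1}}\Big)_{i,j=1}^{d-1}.
\end{equation}
This is the familiar $(d-1)$-soliton tau function of the Volterra lattice. The product $T_0T_{-1}$ is positive on $\cK$ and vanishes on $\partial\cK$, so $\cK$ is a connected component of $\{T_0T_{-1}\ne0\}$.

Next we show that $\cK$ is bounded. Otherwise it contains a ray, and then $\sum\xi_j\Gamma_j\ge0$ for some $\xi\ne0$. Testing the two blocks on the coefficients of a real polynomial $f$ gives
\[
\sum\xi_jf(\zeta_j^{-1})^2\ge0,\qquad \sum\xi_j\zeta_j^{-1}f(\zeta_j^{-1})^2\ge0.
\]
The values $f(\zeta_j^{-1})$ can be prescribed freely, subject to conjugation symmetry. If $\zeta_j$ is non-real, the first inequality yields $\re(\xi_j\mu^2)\ge0$ for all $\mu\in\mathbb C$, so $\xi_j=0$. For $j=d/2$ the two inequalities yield $\xi_j\ge0$ and $\xi_j\le0$, because $\zeta_j<0$. Hence $\xi=0$, a contradiction.

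Now write $\xi=\Lambda(N)c$ for the linear map $\xi_j=\Lambda_j(N)c_j$ of $E$, which is invertible for large $N$. The Gram matrix of $\cL^c$ in the basis $q_N,\dots,q_0$ is the leading block of
\begin{equation}\label{op}
c_0I+\sum\xi_j\,G_j(N)/\Lambda_j(N),
\end{equation}
and the complementary block is $c_0I$. On bounded sets of $\xi$, the number $c_0-1$ is exponentially small. On such sets and for large $N$, Lemma \ref{pos} says that $c\in K_N$ exactly when (\ref{op}) is positive definite. By Proposition \ref{gram}, (\ref{op}) converges in norm to $I+\sum\xi_j\Gamma_j$, uniformly on these sets.

Fix $0<\varepsilon<1$. On $(1-\varepsilon)\cK$ the limit operator is at least $\varepsilon I$, and on $(1+\varepsilon)\partial\cK$ it has the eigenvalue $-\varepsilon$. So for large $N$ the convex set $\Lambda(N)K_N$ contains the first of these sets and does not meet the second. This proves our main result.

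\begin{theorem}\label{shape}
For any weight (\ref{w}), let $K_N$ be the set of initial values, in the coordinates (\ref{c}), for which the solution of (\ref{dP}) has $\beta_1,\dots,\beta_N>0$. Let $\cK$ be the component of the origin in $\{\xi\in E:T_0(\xi)T_{-1}(\xi)\ne0\}$. Then $\cK$ is bounded and convex, and it depends only on $d$. For every $0<\varepsilon<1$ and all sufficiently large $N$,
\[
(1-\varepsilon)\,\cK\subset\Lambda(N)K_N\subset(1+\varepsilon)\,\cK,
\]
where the scales $\Lambda_j(N)$ satisfy (\ref{Lam}).
\end{theorem}

\noindent{\bf Remark 4.1} For odd $d$ the boundedness argument uses only the even block. The same proof then applies to the region $R_1,\dots,R_n>0$ of (\ref{LF}), with $N=2n$ and with $T_0$ in place of $T_0T_{-1}$. For even $d$ that region does not shrink to a point, since $\cL_{d/2}$ is a positive measure on the negative axis.

\subsection{Where and how positivity is lost}

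The dimensions of $K_N$ follow from Theorem \ref{shape} and the ordering of the $|\zeta_j|$ in Lemma \ref{sad}. In particular $K_N$ shrinks to $\{0\}$.

For $c\ne0$ near $0$, let $N(c)$ be the first index $N$ with $\beta_N\le0$. Let $M(c)$ be the first index $N$ with $\max_j|c_j\Lambda_j(N)|\ge1$. Then $M(c)\to\infty$ as $c\to0$. For large $N$ this maximum grows at each step by at least a fixed factor greater than $1$. Since $\cK$ is a bounded neighbourhood of $0$, there is a fixed $k$ such that $c\in K_{M(c)-k}$ and $c\notin K_{M(c)+k}$ for all small $c\neq0$. We collect these consequences.

\begin{cor}\label{rates}
\begin{itemize}
\item[(i)] Equation (\ref{dP}) has exactly one positive solution, namely $\beta_k^*$.
\item[(ii)] The diameter of $K_N$ has exact order $|\Lambda_1(N)|^{-1}$ and its inradius has exact order $|\Lambda_{\lfloor d/2\rfloor}(N)|^{-1}$. Its volume is asymptotic to $\operatorname{vol}(\cK)/\prod_j|\Lambda_j(N)|$.
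\item[(iii)] $N(c)=M(c)+O(1)$ as $c\to0$. For $v=v_dx^d$ this reads
\[
N(c)=\min_{j:\,c_j\ne0}\frac{\log(1/|c_j|)+\frac12\log\log(1/|c_j|)}{\log|\zeta_j|}+O(1).
\]
\end{itemize}
\end{cor}

Convergence in trace norm also controls the solution itself. Let $\Delta_k$ be the Gram determinant of $q_k,q_{k-2},\dots$ (nonnegative indices only) for $\cL^c$. Then $\Delta_k/\Delta_{k-2}=\prod_{l=1}^k\beta_l/\beta_l^*$, and so
\[
\frac{\beta_k}{\beta_k^*}=\frac{\Delta_k\Delta_{k-3}}{\Delta_{k-1}\Delta_{k-2}}.
\]
This holds near $c=0$, and hence as an identity of rational functions of $c$. We use it to continue solutions through singularities.

Take $c=\Lambda(N)^{-1}\xi$ and fix $k$. Then $c_0^N\to1$ and $c_j\Lambda_j(N+k)\to\xi_j\zeta_j^k$. The Fredholm determinant is continuous in trace norm, so Proposition \ref{gram} gives $\Delta_{N+k}\to T_k(\xi)$. The solution therefore leaves the positive one along a multi-soliton.

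\begin{theorem}\label{sol}
Fix $k\in\mathbb Z$. The solution of (\ref{dP}) with $c=\Lambda(N)^{-1}\xi$ satisfies
\[
\lim_{N\to\infty}\frac{\beta_{N+k}}{\beta^*_{N+k}}=\frac{T_k(\xi)T_{k-3}(\xi)}{T_{k-1}(\xi)T_{k-2}(\xi)},
\]
locally uniformly on the set of $\xi\in E$ where the denominator is nonzero.
\end{theorem}

\section{The third order system and the next member of the hierarchy}

We return to (\ref{SN}), for which $v=Ax+bx^2/2$ with $A=a+bt$. Here $z_1=-\frac12$, $\kappa_1=1/\sqrt3$ and $\zeta_1=e^{i\pi}\lambda$, where $\lambda=2+\sqrt3$.

To find $\chi_1$, put $\epsilon=A/(b\rho_n)$. Then $2n=b\rho_n^2(3+4\epsilon)/8$ and
\[
H_n=\frac{8(z+\frac12+\epsilon)}{3+4\epsilon},\qquad
\Phi_n=\log\zeta-\frac{2(2z+1+4\epsilon)}{3+4\epsilon}\,z\sqrt{1-1/z},
\]
as differentiation confirms. At $z_{1,n}=-\frac12-\epsilon$ this gives
\begin{align*}
\Phi_n(z_{1,n})&=i\pi+\operatorname{arccosh}(2+2\epsilon)+\frac{2\epsilon\sqrt{(1+2\epsilon)(3+2\epsilon)}}{3+4\epsilon}\\
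&=\log\zeta_1+\frac{4\epsilon}{\sqrt3}-\frac{4\epsilon^2}{3\sqrt3}+O(\epsilon^3).
\end{align*}
The equation for $\rho_n$ gives $\epsilon=\epsilon_0+\frac23\epsilon_0^2+O(n^{-3/2})$, where $\epsilon_0=A\sqrt{3/(16bn)}$. Thus (\ref{Lam}) becomes
\begin{equation}\label{Lam2}
\Lambda_1(N)\sim\frac{(-1)^N\lambda^{N+\alpha+1}}{(4\sqrt3\,\pi N)^{1/2}}\exp\Big(A\sqrt{\frac{2N}b}+\frac{A^2}{2\sqrt3\,b}\Big).
\end{equation}

The functionals $\cL_0$ and $\cL_1$ are positive measures on the two half-lines. Their masses, and their means translated by $t$, are
\[
Z_\pm=\int_0^\infty r^\alpha e^{\mp Ar-br^2/2}\dd r,\qquad
s_\pm=t\pm\frac1{Z_\pm}\int_0^\infty r^{\alpha+1}e^{\mp Ar-br^2/2}\dd r.
\]
With $R_0=0$, the only initial value in (\ref{SN}) is $S_0$. Write it as $S_0=s_+-\vartheta(s_+-s_-)$. The corresponding Pearson functional is
\[
(1-\vartheta)\cL_0/Z_++\vartheta\cL_1/Z_-,
\]
which is positive definite in every degree when $0\le\vartheta\le1$.

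For $\vartheta<0$, Lemma \ref{pos} shows that $R_1,\dots,R_n>0$ exactly when
\[
1-\vartheta+\vartheta\mu_nZ_+/Z_->0,
\]
where $\mu_n$ is the largest eigenvalue of the even block of $G_1(2n)$. By Proposition \ref{gram},
\[
\mu_n\sim\|e_1\|^2\Lambda_1(2n)=\frac{\lambda}{2\sqrt3}\,\Lambda_1(2n).
\]
So the critical value of $-\vartheta$ is asymptotic to $Z_-/(Z_+\mu_n)$, and (\ref{Lam2}) makes it explicit. The case $\vartheta>1$ follows by the reflection $x\mapsto-x$, which exchanges the two measures and changes the sign of $A$. We have proved the following.

\begin{theorem}\label{third}
Let $\alpha>-1$, $b>0$ and $a,t\in\mathbb R$. The solution of (\ref{SN}) with $R_0=0$ and real $S_0$ has $R_1,\dots,R_n>0$ if and only if $s_--\delta_n^-<S_0<s_++\delta_n^+$, where as $n\to\infty$
\[
\delta_n^\pm\sim(s_+-s_-)\frac{Z_\mp}{Z_\pm}\,
\frac{(96\sqrt3\,\pi n)^{1/2}}{(2+\sqrt3)^{2n+\alpha+2}}
\exp\Big(\mp2(a+bt)\sqrt{\frac nb}-\frac{(a+bt)^2}{2\sqrt3\,b}\Big).
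\]
In particular $R_n>0$ for all $n\ge1$ if and only if $s_-\le S_0\le s_+$.
\end{theorem}

The recurrence coefficients studied in \cite{SN} are the extreme solution $S_0=s_+$.

For d-P$_{\rm I}$ itself, (\ref{T}) gives $\cK=(1-\lambda^{-2})\cdot(-1,\lambda)$. By Theorem \ref{shape} and (\ref{c}), the interval of $\beta_1$ for which $\beta_1,\dots,\beta_N>0$ has length asymptotic to
\[
(s_+-s_-)\frac{Z_-}{Z_+}\,\frac{(1+\lambda)(1-\lambda^{-2})}{|\Lambda_1(N)|}.
\]
The point $\beta_1^*$ divides it asymptotically in the ratio $1:\lambda$, with the longer part alternating between the two sides. For $\alpha=-\frac12$ this is the asymptotic width of the quartic bootstrap window of \cite{BR,BG}, for either sign of the quadratic coupling.

For $d=3$, where (\ref{dP}) has order four, we find $z_1=(-1+i\sqrt5)/4$. By (\ref{zeta}),
\[
|\zeta_1|+|\zeta_1|^{-1}=\tfrac12(\sqrt6+\sqrt{30}),\qquad |\zeta_1|\approx3.69.
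\]
Identify $E$ with the complex $\xi_1$-plane. Then
\[
T_0=\Big|1+\frac{\xi_1}{1-\zeta_1^{-2}}\Big|^2-\frac{|\xi_1|^2}{(1-|\zeta_1|^{-2})^2}.
\]
Since $|1-\zeta_1^{-2}|>1-|\zeta_1|^{-2}$, the set $\{T_0>0\}$ is a disc $D$. The limit shape is the intersection of two discs, $\cK=D\cap\zeta_1D$.

\section{Conclusion and Outlook}

For every semi-classical Laguerre weight (\ref{w}) we have determined how accurately the difference equations and $N$ positivity conditions fix the initial values. The $d-1$ zeros of the polynomial (\ref{H}) give the exponential rates and the limit shape. The exponent $\alpha$ and the coefficients of $v$ enter only through the coordinates and the subexponential factors.

Our statements are asymptotic, and we have not estimated the speed of convergence to $\cK$. We have also kept the boundary condition $R_0=0$, on which the linearisation of section 2 depends. The corresponding problem for (\ref{SN}) with $R_0\ne0$ is not covered.

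We expect the method to extend to non-even polynomial potentials on the whole line. When the coefficients of $v$ grow with $N$, saddles can merge and the support can split, and a different limit shape is to be expected. Discrete and $q$-analogues would need a replacement for the ray integrals (\ref{Lj}).

\end{document}
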